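\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem*{compthm}{Comparison Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{exmp}{Example}[section]
\newtheorem{rema}{Remark}[section]

\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\calk}{\mathcal{K}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\Jst}{J_{\mathrm{st}}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[2]{\par\medskip\noindent\textsl{Step #1.} \textit{#2}\ }

\title[A Short Proof of the Comparison Theorem]
{A Short Proof of the Comparison Theorem\\[3pt]
for $J$-Holomorphic Maps in Lipschitz Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

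\begin{document}

\begin{abstract}
We give a short proof of the Comparison Theorem of Ivashkovich and
Shevchishin, which describes the difference of two tangent $J$-holomorphic
discs when $J$ is Lipschitz-continuous. The holomorphic reparameterization is
obtained directly, by iterating the similarity principle. The proof needs no
normal bundle at a cusp, no non-holomorphic change of parameter and no second
derivatives of the discs.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $B\subset\cc^n$ be an open ball, of any radius, centered at the origin. Let
$J:B\to\End_\rr(\cc^n)$ be a Lipschitz-continuous map with $J^2=-\id$, whose
value at $0$ is the operator $\Jst$ of multiplication by $i$. Every manifold
with a Lipschitz almost complex structure has this form in a suitable chart
around any of its points. Write $\Delta_r=\{z=x+iy:|z|<r\}$ and
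$\Delta=\Delta_1$. A map $u:\Delta_r\to B$ is called \emph{$J$-holomorphic} if it
is of class $\calc^1$ and
\begin{equation}\label{CR}
\partial_xu+J(u)\,\partial_yu=0 .
\end{equation}

Ivashkovich and Shevchishin \cite{IS} derived positivity of intersections and
the existence of primitive parameterizations for such maps from one local
statement, their Comparison Theorem. The purpose of this paper is to prove that
statement by a short and self-contained argument.

\subsection{Statement of the theorem}
We consider $J$-holomorphic maps $u_1,u_2:\Delta\to B$ with a common leading term:
\begin{equation}\label{lead}
u_j(z)=v_0z^\mu+o(|z|^\mu),\qquad v_0\in\cc^n\setminus\{0\},\quad \mu\geq1,
\quad j=1,2.
\end{equation}
Fix a complex linear hyperplane $E\subset\cc^n$ not containing $v_0$. Let
$\lambda:\cc^n\to\cc$ be the complex linear form with kernel $E$ and
$\lambda(v_0)=1$. By a \emph{reparameterization} we mean a germ at $0$ of a
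holomorphic function of the form $z+O(z^2)$. A map $f$ is \emph{Log-Lipschitz} if
$|f(z)-f(z')|\leq C|z-z'|\ln\frac1{|z-z'|}$ whenever $0<|z-z'|\leq\frac12$.

\begin{compthm}
Let $J$ be Lipschitz-continuous, and let $u_1,u_2$ be $J$-holomorphic maps
satisfying \eqref{lead}.

\smallskip\noindent{\bf(a)} There are a reparameterization $\psi$, an integer
$\nu>\mu$, a radius $r>0$ and a Log-Lipschitz map $w:\Delta_r\to\cc^n$, lying in
the Sobolev space $L^{1,p}(\Delta_r)$ for all $2<p<\infty$, such that
\begin{equation}\label{compar}
u_2(z)=u_1(\psi(z))+z^\nu w(z),\qquad z\in\Delta_r,
\end{equation}
and one of the following holds:
\begin{itemize}
\item[(i)] $w\equiv0$, so that $u_2(\Delta_r)\subset u_1(\Delta)$;
\item[(ii)] $w(0)\in E\setminus\{0\}$, and for $0<|z|<r$
\begin{equation}\label{log}
|\lambda(w(z))|\leq C\,|z|\ln\frac1{|z|}\cdot|w(z)|.
\end{equation}
\end{itemize}

\smallskip\noindent{\bf(b)} Suppose that $d>1$ divides $\mu$, and put
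$\eta=e^{2\pi i/d}$. Let $\psi,\nu,w$ be any data as in {\bf(a)} for
$u_2(z)=u_1(\eta z)$. Then there is a reparameterization $\phi$ with the
following property near $0$. In case {\rm(i)},
$u_1(\phi(\eta z))\equiv u_1(\phi(z))$. In case {\rm(ii)},
\begin{equation}\label{rot}
u_1(\phi(\eta z))=u_1(\phi(z))+w(0)z^\nu+O(|z|^{\nu+\alpha})
\quad\text{for all }0<\alpha<1,
\end{equation}
and $d$ does not divide $\nu$.
\end{compthm}

For $E=v_0^\perp$ the vector $\lambda(w)v_0$ is the orthogonal projection of $w$
to $\cc v_0$, and we get the theorem as it is stated in \cite{IS}. The freedom in
the choice of $E$ is also pointed out there.

\subsection{The idea of the proof}
For every reparameterization $\psi$ the difference $f=u_2-u_1\circ\psi$ either
vanishes near $0$ or has a leading term $az^\nu$. Adding $\lambda(a)z^\nu$ to
$\psi^\mu$ cancels the component of $a$ along $v_0$. After that, either the leading
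coefficient lies in $E$, or the order of $f$ has increased. The whole difficulty
is that this may go on forever, and then one is left with a formal power series
$\psi$.

We cancel the same term in a different way. The similarity principle gives a
matrix function $M$, close to the identity, such that $Mf$ is holomorphic. We add
to $\psi^\mu$ the \emph{whole function} $\lambda(Mf)$ instead of its first Taylor
term. The effect at the origin is unchanged. But on the disc $Mf$ is close to
$v_0(z^\mu-\psi^\mu)$, so every correction brings $\psi^\mu$ back near $z^\mu$.
The corrections are therefore uniformly bounded on a fixed disc. As their orders
increase, their sum converges by the Schwarz lemma.

\subsection{Notes}
\textsl{1.} Singular points of $J$-complex curves were described by Micallef and
White \cite{MW} for $J\in\calc^2$. Part (a) for $J\in\calc^{1,Lip}$ is due to
Sikorav \cite{Sk2}, and the theorem above to Ivashkovich and Shevchishin
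\cite{IS}. Only the proof given here is claimed to be new.

\smallskip\noindent\textsl{2.} The cancellation of tangential terms, one monomial
at a time, comes from Claim 7 in Section 3 of \cite{IS}. The infinite case is
dealt with there by a separate construction. Estimates in $L^{2,p}$ are used to
extend the tangent bundle of $u_1$ over the cusp. An exponential map of a normal
bundle is inverted, with estimates, on a region that shrinks at the cusp. This
presents $u_2$ as a normal section over a non-holomorphic reparameterization of
$u_1$, and that section is shown to satisfy a $\dbar$-inequality. A normal section
is also the basis of Wendl's proof of a related formula for smooth $J$ in
\cite[Appendix B]{W}, and the boundary version in \cite{Iv} adapts the proof of
\cite{IS}. Steps 2 and 4 of Subsection \ref{parta} replace this entire
construction.

\smallskip\noindent\textsl{3.} The tools of Section \ref{tools} are known, and we
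prove them in the form we need. Lemma \ref{sim} is the similarity principle of
Carleman, Bers and Vekua with its usual proof; for its use with $J$-holomorphic
maps see \cite{Sk1,FHS,IS}. The conjugation by $z^\nu$ in Lemma \ref{quot} is taken
from Section 2 of \cite{IS}. Applying the similarity principle to $\partial_xu$, as
in Lemma \ref{diff}, is standard for smooth $J$, see \cite[Chapter 2]{MS}. We use
difference quotients so as not to differentiate $J$.

\smallskip\noindent\textsl{4.} Part (b) is obtained in \cite{IS} from the implicit
function theorem in a Banach space of holomorphic functions. We use instead an
explicit formula, the average by which Cartan and Bochner linearize a compact
group action, see \cite{Bo}.

\section{The Difference of Two $J$-Holomorphic Maps}\label{tools}

\subsection{Preliminaries}
We put $\dbar=\frac12(\partial_x+i\partial_y)$ and write $|\cdot|$ for Euclidean and
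operator norms. On scalar, vector or operator valued functions in
$L^{1,4}(\Delta)$ we use the complete norm
\[
\|f\|=\sup_\Delta|f|+\|df\|_{L^4(\Delta)},
\]
which satisfies $\|fg\|\leq\|f\|\,\|g\|$. Apart from textbook real and complex
analysis we need three classical facts, see \cite[Chapter 5]{E} and
\cite[Chapter I]{V}.

\begin{itemize}
\item[(F1)] If $f\in L^{1,4}(\Delta)$, then
$|f(z)-f(z')|\leq C\|df\|_{L^4}|z-z'|^{1/2}$. In particular,
$\|f-f(0)\|\leq C\|df\|_{L^4}$.
\item[(F2)] The Cauchy--Green operator
$Tb(z)=\frac1\pi\int_\Delta\frac{b(\zeta)}{z-\zeta}\,d\mathrm{Area}(\zeta)$ is bounded
from $L^p(\Delta)$ to $L^{1,p}(\Delta)$ for $2<p<\infty$, and $\dbar Tb=b$. If $b$ is
bounded, then $Tb$ is Log-Lipschitz.
\item[(F3)] A continuous weak solution of $\dbar f=0$ is holomorphic.
\end{itemize}

\subsection{The similarity principle}
Let $u,v$ be $J$-holomorphic maps with $u(0)=0$. Set
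\[
P(z)=\tfrac12\big(\id-\Jst J(u(z))\big),\qquad F=P\cdot(u-v).
\]
The function $P$ is locally Lipschitz, $|dP|\leq\frac12\Lip(J)|du|$ almost
everywhere, $P(0)=\id$ and $\Jst P=PJ(u)$. The last identity and equation
\eqref{CR} for $u$ and $v$ give
\begin{align*}
2\dbar F&=(\partial_xP+\Jst\partial_yP)(u-v)+P\big(\partial_x+J(u)\partial_y\big)(u-v)\\
&=(\partial_xP+\Jst\partial_yP)(u-v)+P\big(J(v)-J(u)\big)\partial_yv .
\end{align*}
Where $|P-\id|\leq\frac12$ we have $|u-v|\leq2|F|$. Almost everywhere on this set,
therefore,
\begin{equation}\label{ineq}
|\dbar F|\leq 2\Lip(J)\,\big(|du|+|dv|\big)\,|F| .
\end{equation}

\begin{lem}\label{sim}
There are constants $\kappa_0,C>0$, depending only on $n$, with the following
property. Let $u,v\in L^{1,4}(\Delta,B)$ be $J$-holomorphic, with $u(0)=0$ and
\[
\kappa:=\Lip(J)\big(\|du\|_{L^4}+\|dv\|_{L^4}\big)\leq\kappa_0 .
\]
Then there is $M\in L^{1,4}(\Delta,\End_\rr(\cc^n))$ such that $M(0)=\id$,
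$\|M-\id\|\leq C\kappa$, and $M\cdot(u-v)$ is holomorphic in $\Delta$.
\end{lem}

\begin{proof}
By (F1), $\|P-\id\|\leq C\kappa$. So for small $\kappa_0$ inequality \eqref{ineq}
holds almost everywhere in $\Delta$. Define a complex $n\times n$ matrix by
$Q=(\dbar F)F^*/|F|^2$ where $F\neq0$, and by $Q=0$ elsewhere; here $F^*$ is the
conjugate transpose of the column $F$. By \eqref{ineq}, $\dbar F=QF$ and
$\|Q\|_{L^4}\leq2\kappa$.

Consider the operator $LA=T(AQ)-T(AQ)(0)$ on complex matrix functions
$A\in L^{1,4}(\Delta)$. By (F1) and (F2) its norm is at most $C\kappa$, which is
less than $\frac12$ for small $\kappa_0$. The Neumann series gives a solution of
$A+LA=\id$ with $\|A-\id\|\leq2C\kappa$. It satisfies $A(0)=\id$ and $\dbar A=-AQ$.
Hence $\dbar(AF)=-AQF+AQF=0$, and $M=AP$ has the required properties.
\end{proof}

\subsection{Division by the leading power}

\begin{lem}\label{quot}
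Let $u,v$ be $J$-holomorphic near $0$, with $u(0)=0$ and
$u-v=az^\nu+o(|z|^\nu)$ for an integer $\nu\geq1$. Put $w=z^{-\nu}(u-v)$ and
$w(0)=a$. Then there is $r>0$ such that $w$ is Log-Lipschitz on $\Delta_r$ and
belongs to $L^{1,p}(\Delta_r)$ for all $2<p<\infty$.
\end{lem}

\begin{proof}
Choose $r<\frac12$ so that $u,v$ are defined near $\overline\Delta_{2r}$ and
$|P-\id|\leq\frac12$ there. Consider the real linear operators
\[
R(z)=z^{-\nu}\circ P(z)\circ z^\nu=\id+z^{-\nu}\circ(P(z)-\id)\circ z^\nu,
\qquad R(0)=\id .
\]
We have $|R-\id|=|P-\id|$, and $|dR|\leq|dP|+2\nu|P-\id|/|z|$ is bounded. Thus $R$
and $R^{-1}$ are Lipschitz on $\Delta_{2r}$.

The map $W=Rw=z^{-\nu}F$ is continuous and bounded. By \eqref{ineq}, the function
$b=\dbar W=z^{-\nu}\dbar F$ is bounded on $\Delta_{2r}\setminus\{0\}$. Extend $b$ by
zero to $\Delta$. Then $W-Tb$ is continuous in $\Delta_{2r}$ and holomorphic away
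from $0$, hence holomorphic in $\Delta_{2r}$. By (F2), $W$ has the asserted
regularity on $\Delta_r$, and so does $w=R^{-1}W$.
\end{proof}

\subsection{The differential at a cusp}

\begin{lem}\label{diff}
Let $u(z)=v_0z^\mu+\rho(z)$ be $J$-holomorphic, with $v_0\neq0$, $\mu\geq1$ and
$\rho=o(|z|^\mu)$. Then $d\rho=o(|z|^{\mu-1})$. Moreover, any two
reparameterizations $\psi,\tilde\psi$ satisfy
\begin{equation}\label{incr}
u(\tilde\psi(z))-u(\psi(z))=\big(\tilde\psi(z)^\mu-\psi(z)^\mu\big)\big(v_0+o(1)\big)
\quad\text{as }z\to0 .
\end{equation}
\end{lem}

\begin{proof}
For the first assertion we may replace $u(z)$ by $u(tz)$ with a small $t>0$. Then
$u$ is defined on $\Delta_2$ and $\sup|du|$ is as small as we like. So Lemma
\ref{sim} applies to $u$ and $v(z)=u(z+s)$ for all $0<s<1$. It gives functions
$M_s$, bounded in $L^{1,4}(\Delta)$ and equal to $\id$ at $0$, such that
\[
M_s(z)\,\frac{u(z+s)-u(z)}s
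\]
is holomorphic. By (F1) and the Arzel\`a--Ascoli theorem, $M_s$ converges uniformly
along some sequence $s\to0$ to a continuous $M$ with $M(0)=\id$. Then
$M\partial_xu$ is holomorphic. It is not identically zero, because
$\partial_yu=J(u)\partial_xu$ and $u$ is not constant near $0$. If $cz^m$ is its
first non-zero Taylor term, then
\[
\partial_xu=cz^m+o(|z|^m),\qquad \partial_yu=J(u)\partial_xu=icz^m+o(|z|^m).
\]
Integration along rays gives $u=\frac c{m+1}z^{m+1}+o(|z|^{m+1})$. Hence $m=\mu-1$
and $c=\mu v_0$, that is, $d\rho=o(|z|^{\mu-1})$.

For small $z$ the segment from $\psi(z)$ to $\tilde\psi(z)$ lies within distance
$2|z|$ of the origin. Hence
$|\rho(\tilde\psi)-\rho(\psi)|\leq|\tilde\psi-\psi|\cdot o(|z|^{\mu-1})$. On the other hand,
\begin{equation}\label{power}
\tilde\psi^\mu-\psi^\mu=(\tilde\psi-\psi)\,z^{\mu-1}\,(\mu+O(z)).
\end{equation}
These two relations give \eqref{incr}.
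\end{proof}

\section{Proof of the Comparison Theorem}

\subsection{Proof of part (a)}\label{parta}
It is enough to find a reparameterization $\psi$ such that near $0$
\begin{equation}\label{goal}
u_2-u_1\circ\psi\equiv0\qquad\text{or}\qquad
u_2-u_1\circ\psi=w_0z^\nu+o(|z|^\nu),
\end{equation}
with an integer $\nu>\mu$ and $w_0\in E\setminus\{0\}$. In the first case take
$w\equiv0$ and any $\nu>\mu$. In the second case Lemma \ref{quot} gives
\eqref{compar} with the required regularity and with $w(0)=w_0$. Estimate
\eqref{log} then holds for small $r$, because
$\lambda(w(z))=\lambda(w(z)-w(0))$, the map $w$ is Log-Lipschitz, and
$|w|\geq\frac12|w_0|$ near $0$.

\step1{A family of reparameterizations on a fixed disc.}
Write $u_j=v_0z^\mu+\rho_j$ and let $0<\eps<1$. For a small $t>0$ replace $u_j(z)$
by $t^{-\mu}u_j(tz)$, the structure $J$ by $J(t^\mu\,\cdot)$, and $B$ by
$t^{-\mu}B$. This does not change $v_0$, $\mu$ or the solvability of
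\eqref{goal}. By Lemma \ref{diff} we may thus assume that $u_1,u_2$ are defined on
$\Delta_2$ and that
\begin{equation}\label{small}
\Lip(J)\leq\eps,\qquad |d\rho_j(z)|\leq\eps\mu|z|^{\mu-1}\quad\text{on }\Delta_2 .
\end{equation}
In Steps 1 and 2 the constants $C$ depend only on $n$, $\mu$, $v_0$ and $E$, and
$\eps$ is chosen small in terms of these constants.

Let $\calk$ be the set of holomorphic functions $g$ on $\Delta$ such that
\[
g(z)=z^\mu+O(z^{\mu+1})\qquad\text{and}\qquad\|g-z^\mu\|\leq\tfrac12 .
\]
For $g\in\calk$ the maximum principle gives $|g/z^\mu-1|\leq\frac12$. Taking the
principal branch of the root, we obtain a reparameterization
\[
\psi_g=z\,(g/z^\mu)^{1/\mu}:\Delta\to\Delta_2,\qquad\psi_g^\mu=g .
\]
The map $u_1\circ\psi_g=v_0g+\rho_1\circ\psi_g$ is $J$-holomorphic. Put
\[
f_g=u_2-u_1\circ\psi_g=v_0(z^\mu-g)+\rho_2-\rho_1\circ\psi_g .
\]
By \eqref{small},
$|d(\rho_1\circ\psi_g)|\leq\eps\mu|\psi_g|^{\mu-1}|\psi_g'|=\eps|g'|$. With (F1) this
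yields $\|\rho_2\|+\|\rho_1\circ\psi_g\|\leq C\eps$, and in particular
$\|u_2\|+\|u_1\circ\psi_g\|\leq C$. So for small $\eps$ Lemma \ref{sim} applies to
$u_2$ and $u_1\circ\psi_g$, with $\kappa\leq C\eps$. Choose $M_g$ as in that lemma.
The map $H_g=M_gf_g$ is holomorphic, and
$\|H_g-f_g\|\leq\|M_g-\id\|\,\|f_g\|\leq C\eps$. Therefore
\begin{equation}\label{main}
\|H_g-v_0(z^\mu-g)\|\leq C\eps\qquad\text{for all }g\in\calk .
\end{equation}

Let $\nu(g)$ be the order of vanishing of $H_g$ at $0$. Since $f_g=o(|z|^\mu)$, we
have $\mu<\nu(g)\leq\infty$. Recall that $M_g$ is continuous and $M_g(0)=\id$. So if
$\nu(g)=\infty$, then $f_g\equiv0$ near $0$, and $\psi_g$ solves \eqref{goal}.
Otherwise $f_g$ and $H_g$ have the same leading term.

\step2{For $g\in\calk$ the function $g^+=g+\lambda(H_g)$ again belongs to $\calk$.}
It is holomorphic, and it has the form $z^\mu+O(z^{\mu+1})$ because $\nu(g)>\mu$.
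Since $\lambda(v_0)=1$, estimate \eqref{main} gives
\[
\|g^+-z^\mu\|=\big\|\lambda\big(H_g-v_0(z^\mu-g)\big)\big\|\leq C\eps\leq\tfrac12
\]
for small $\eps$. We fix such an $\eps$; it does not depend on $g$.

\step3{If $\nu(g)<\infty$, then either $\psi_{g^+}$ solves \eqref{goal}, or
$\nu(g^+)>\nu(g)$.}
Let $az^\nu$, with $\nu=\nu(g)$, be the leading term of $f_g$ and $H_g$. Then
$g^+-g=\lambda(a)z^\nu+O(z^{\nu+1})$. By \eqref{incr} applied to $u_1$,
\[
f_{g^+}=f_g-(g^+-g)\big(v_0+o(1)\big)=\big(a-\lambda(a)v_0\big)z^\nu+o(|z|^\nu).
\]
The vector $a-\lambda(a)v_0$ lies in $E$. If it is not zero, we have \eqref{goal}.
If it is zero, then $H_{g^+}=o(|z|^\nu)$, which means that $\nu(g^+)>\nu$.

\step4{Iteration.}
Put $g_0=z^\mu$ and $g_{k+1}=g_k^+$. By Step 2 all $g_k$ belong to $\calk$. Suppose
that no $\psi_{g_k}$ solves \eqref{goal}. By Steps 1 and 3 the orders
$\nu_k=\nu(g_k)$ are then finite and strictly increasing. The holomorphic function
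$g_{k+1}-g_k=\lambda(H_{g_k})$ is divisible by $z^{\nu_k}$. It is bounded by $1$,
being a difference of two elements of $\calk$. By the Schwarz lemma,
\[
|g_{k+1}(z)-g_k(z)|\leq|z|^{\nu_k}\qquad\text{on }\Delta .
\]
Hence $g_k$ converges locally uniformly to a holomorphic function $g$, and
$|g-g_k|\leq|z|^{\nu_k}/(1-|z|)$. The derivatives converge as well, so $g\in\calk$ by
Fatou's lemma. For each fixed $k$, formula \eqref{incr} gives
\[
f_g=f_{g_k}-(g-g_k)\big(v_0+o(1)\big)=O(|z|^{\nu_k}).
\]
Thus $\nu(g)\geq\nu_k$ for all $k$. So $\nu(g)=\infty$, and $\psi_g$ solves
\eqref{goal}. Part (a) is proved. \qed

\subsection{Proof of part (b)}
All maps here are germs at $0$, and $0<\alpha<1$ is arbitrary. Write $u=u_1$. Put
$\tau(z)=\eta\,\psi^{-1}(z)$, where $\psi^{-1}$ is the inverse germ, and let
$\tau_j(z)=\eta^jz+O(z^2)$ be the $j$-th iterate of $\tau$. The average
\[
\chi=\frac1d\sum_{j=0}^{d-1}\eta^{-j}\tau_j
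\]
is a reparameterization. Shifting the index of summation we find that
$\chi(\tau(z))=\eta\chi(z)+\frac\eta d(\tau_d(z)-z)$. We take $\phi=\chi^{-1}$, so that
\begin{equation}\label{conj}
\tau(\phi(z))=\phi\Big(\eta z+\frac\eta d\big(\tau_d(\phi(z))-\phi(z)\big)\Big).
\end{equation}

\smallskip\noindent\textsl{Case} (i). Substituting $\psi^{-1}(z)$ for $z$ in
\eqref{compar} we get $u\circ\tau=u$, and hence $u\circ\tau_d=u$. Since $\tau_d$ is a
reparameterization, \eqref{incr} and \eqref{power} force $\tau_d(z)\equiv z$. Now
\eqref{conj} gives $u(\phi(\eta z))=u(\tau(\phi(z)))=u(\phi(z))$.

\smallskip\noindent\textsl{Case} (ii). As $w(z)=w(0)+O(|z|^\alpha)$, the same
substitution gives
\begin{equation}\label{tau}
u(\tau(z))-u(z)=w(0)z^\nu+O(|z|^{\nu+\alpha}).
\end{equation}
Add these relations at the points $z,\tau_1(z),\dots,\tau_{d-1}(z)$. The left hand
sides sum to $u(\tau_d(z))-u(z)$, so by \eqref{incr}
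\[
\big(\tau_d(z)^\mu-z^\mu\big)\big(v_0+o(1)\big)=S\,w(0)z^\nu+O(|z|^{\nu+\alpha}),
\qquad S=\sum_{j=0}^{d-1}\eta^{j\nu}.
\]
Apply $\lambda$, which annihilates $w(0)$. We see that the holomorphic function
$\tau_d^\mu-z^\mu$ is $O(|z|^{\nu+\alpha})$, and therefore $O(z^{\nu+1})$. Since
$w(0)\neq0$, the same relation now shows that $S=0$. Hence $d$ does not divide
$\nu$.

Finally, \eqref{power} gives $\tau_d(z)-z=O(z^{\nu-\mu+2})$, and then \eqref{conj}
gives $\tau(\phi(z))=\phi(\eta z)+O(z^{\nu-\mu+2})$. By Lemma \ref{diff},
$du=O(|z|^{\mu-1})$. Using \eqref{tau} at the point $\phi(z)$ we conclude that
\[
u(\phi(\eta z))=u(\tau(\phi(z)))+O(|z|^{\nu+1})
=u(\phi(z))+w(0)z^\nu+O(|z|^{\nu+\alpha}).
\]
This is \eqref{rot}, and the proof of the theorem is complete. \qed

\section{An Example and a Remark}

\begin{exmp}
The passage to the limit in Step 4 is needed even for $J=\Jst$ and $n=1$. Take
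$u_1(z)=z+cz^2$ and $u_2(z)=z$ with a small $c\neq0$. One can choose $M_g=\id$, and
then $g^+=z-cg^2$. The functions $g_k$ are polynomials and $\nu_k=k+2$. Their limit
is the inverse of $u_1$.
\end{exmp}

\begin{rema}
Inequality \eqref{ineq} also gives Theorem C of \cite{IS}, which says that the
differential of a $J$-holomorphic map $u$ is locally Log-Lipschitz. We may work
near $0$ and assume that $u(0)=0$. Put $F_s(z)=P(z)(u(z+s)-u(z))/s$ for small $s>0$.
By \eqref{ineq}, both $F_s$ and $b_s=\dbar F_s$ are bounded on a small disc
$\Delta_{2r}$, uniformly in $s$. Extend $b_s$ by zero. The maps $F_s-Tb_s$ are
holomorphic and uniformly bounded on $\Delta_{2r}$. The Log-Lipschitz constant of
$Tb$ in (F2) is at most $C\|b\|_{L^\infty}$, so the $F_s$ are uniformly
Log-Lipschitz on $\Delta_r$. Hence their limit $P\partial_xu$ is Log-Lipschitz, and
so are $\partial_xu$ and $\partial_yu=J(u)\partial_xu$.
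\end{rema}

\end{document}
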